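\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\sBH}{\sigma_{\rm BH}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Spin-$1/2$ particle capture at all energies by a rotating near-black-hole body with an arbitrary interior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the energy-averaged cross section for capture of a spin-1/2 particle by a stationary horizonless body with a subextremal Kerr--Newman exterior tends to the absorption cross section of the black hole as the surface approaches the horizon radius. This holds for any particle mass and charge, any energy above threshold, and any direction and polarization, with all partial waves summed. The convergence is uniform over all interiors that do not create probability. If $I$ is the energy resolution and $\tau$ the round-trip time of light to the surface, the ratio of the two cross sections lies asymptotically between $\tanh(I\tau/2)$ and $\coth(I\tau/2)$, and both bounds are optimal. For lossless spherical bodies we also bound the widths and density of the resonances and find their total width per unit energy.
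\end{abstract}

\maketitle

\section{Introduction}

This paper treats the capture of spin-1/2 particles by a stationary body whose surface $r=R$ lies just outside the radius $r_+$ at which a horizon would form. The exterior is the subextremal Kerr--Newman solution, and the particle is a test field of mass $\mu\ge0$ and charge $q$. The interior need have no symmetry, may absorb particles, and may change in any way as $R\to r_+$. We require only that it does not create probability. Units are such that $G=\hbar=c=1$.

Capture is defined as in the optical model \cite{FPW,Thomas}, as the flux missing from the $S$-matrix averaged over an energy window of half-width $I$. Let $\tau$ be the least time light needs to go from a fixed exterior radius to the surface and back. It diverges logarithmically as $R\to r_+$. Our main result, Theorem~\ref{th:main}, is an explicit inequality between the total capture cross section $\sigma_a$ and the black-hole absorption cross section $\sBH$. At every energy $\eps>\mu$ it gives
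\begin{equation}\label{eq:limit}
\sigma_a\to\sBH\qquad(I\to0,\ I\tau\to\infty),
\end{equation}
uniformly over all bodies. If instead $I\to0$ and $I\tau\to s\in(0,\infty)$, every limiting value of the ratio obeys
\begin{equation}\label{eq:sharp}
\tanh\frac s2\le\frac{\sigma_a}{\sBH}\le\coth\frac s2 ,
\end{equation}
and no narrower bounds depending only on $s$ are valid.

Gossel, Berengut, Flambaum and Gribakin \cite{GBFG} found the equality of the cross sections for massless spin-1/2 particles at low energy. They considered static spherical bodies and used an approximate interior solution. Similar results exist for scalars \cite{FGG,GFB} and photons \cite{Stadnik}. For the scalar $s$ wave, Ref.~\cite{FGG} also gives an argument not limited to low energy: the average over a rapidly varying interior reflection phase is the black-hole $S$-matrix. Reference~\cite{GFB} allows losses in that argument. It requires a single channel and a known, rapid phase, and neither is available for the bodies considered here. Mehta \cite{Mehta} recently calculated the averaged scalar monopole capture for a star near the Buchdahl limit. We know of no earlier result for rotating bodies or for interiors that mix partial waves, nor of a bound such as Eq.~(\ref{eq:sharp}).

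The underlying idea, that a horizonless object imitates a black hole until the first echo returns, is well known \cite{DS,echo}. Absorption lines of partially reflecting spheres were studied in Ref.~\cite{Macedo}. Our preliminary estimate, Theorem~\ref{th:S}, is a relative of the exponential closeness of Weyl functions for one-dimensional operators that agree on an interval \cite{Weyl}. From it we derive, for lossless spherical bodies, the relation between widths and transmission introduced in nuclear physics by Moldauer and Simonius \cite{MS}. All results are analytical.

\section{Dirac equation in the Kerr--Newman field}

\subsection{Radial equation}

Let $M^2>a^2+Q^2$. In Boyer--Lindquist coordinates put
\[
\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-),\qquad
\frac{dx}{dr}=\frac{r^2+a^2}{\Delta},\qquad
w=\frac{\sqrt\Delta}{r^2+a^2}.
\]
For the rescaled spinor $e^{-i\omega t}\psi$, the Chandrasekhar--Page form of the Dirac equation \cite{CP} can be written as
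\begin{gather}
\left[-i\rho_3\partial_x+V+w\left(\rho_1\mathcal A(\omega)-\mu r\rho_2\right)\right]\psi=\omega\psi,
\qquad V=\frac{-ia\partial_\varphi+qQr}{r^2+a^2},\label{eq:Dirac}\\
\mathcal A(\omega)=-i\tilde\rho_1\left(\partial_\theta+\tfrac12\cot\theta\right)
-\tilde\rho_2\left(\frac{i\partial_\varphi}{\sin\theta}+a\omega\sin\theta\right)+a\mu\cos\theta\,\tilde\rho_3 .\notag
\end{gather}
Here $\rho_i$ and $\tilde\rho_i$ are two commuting sets of Pauli matrices.

For real $\omega=\eps$, the operator $\mathcal A$ is a bounded self-adjoint perturbation of the Dirac operator on the sphere. Its orthonormal eigenfunctions $Y_n$, with eigenvalues $\lambda_n$ and azimuthal numbers $m$, define the channels. It follows that $|m|\le|\lambda_n|+{\rm const}$, and that $O(L^2)$ channels have $|\lambda_n|\le L$. For $a=0$ the eigenvalues are the usual $\kappa=\pm1,\pm2,\dots$ Setting $\psi=(u_+,u_-)\otimes Y_n$ gives
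\begin{equation}\label{eq:radial}
u_+'=iKu_+-i\bar b\,u_-,\qquad u_-'=-iKu_-+ib\,u_+,
\end{equation}
where $K=\eps-V$, $b=w(\lambda_n-i\mu r)$, and the prime denotes $d/dx$.

Let $\langle\cdot,\cdot\rangle$ be the scalar product on the sphere, antilinear in its first argument. The inward flux is $F[u]=F(u,u)$, where $F(u,v)=-\langle u,\rho_3v\rangle$. Moving all terms with $\omega$ to the right of Eq.~(\ref{eq:Dirac}) gives $\omega N\psi$ there, with
\[
N=1+aw\sin\theta\,\rho_1\tilde\rho_2 .
\]
Multiplication by $N^{-1}$ puts the equation in the form $H_0\psi=\omega\psi$. If $u$ and $v$ are solutions with energies $\omega_1$ and $\omega_2$, then
\begin{equation}\label{eq:flux}
F(u,v)'=-i(\omega_2-\bar\omega_1)\langle u,Nv\rangle .
\end{equation}
This holds for all locally square-integrable solutions. Indeed, their coefficients in the basis $Y_n$ obey Eq.~(\ref{eq:radial}) with square-summable sources, such as $(\omega_1-\eps)(Nu)_n$. The identities for the separate channels can therefore be summed, with absolute and locally uniform convergence.

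Since $\rho_3$ anticommutes with $\rho_1\tilde\rho_2$ and $a^2w^2<1/2$, both $N$ and $N^{-1}$ are positive and bounded, and
\begin{equation}\label{eq:Npm}
N_\pm\equiv N\pm\nu\rho_3\ge0,\qquad\nu=\sqrt{1-a^2w^2}.
\end{equation}
This expresses the causality of the Dirac current, and is valid in the ergoregion too.

Fix a channel radius $r_c>R$, and let $x_R$ and $x_c$ be the values of $x$ at $R$ and $r_c$. The round-trip time is
\begin{equation}\label{eq:tau}
\tau=2\int_{x_R}^{x_c}\nu\,dx=\frac1{\kappa_H}\ln\frac{r_+}{R-r_+}+O(1),
\qquad\kappa_H=\frac{r_+-r_-}{2(r_+^2+a^2)} .
\end{equation}
Below, $C$ denotes positive constants that never depend on $R$ or on the interior.

\subsection{Interior}

We describe the body as a black box, in the spirit of Ref.~\cite{SZ}. The space of states is the direct sum of an arbitrary separable Hilbert space and the space of spinors on $x>x_R$, with squared norm $\int\langle\psi,N\psi\rangle dx$. A \emph{body} is a Hamiltonian $H$ on this space with two properties.
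\begin{enumerate}
\item[(a)] For $t\ge0$, $e^{-iHt}$ is a strongly continuous contraction semigroup. In particular, $\Im(u,Hu)\le0$.
\item[(b)] In $x>x_R$, $H$ acts as $H_0$. Every $u$ that vanishes on and near the body, with $u$ and $H_0u$ square integrable, is in the domain of $H$ and has $Hu=H_0u$.
\end{enumerate}
Examples are regular stationary interior metrics with spacelike slices $t={\rm const}$, reflecting surfaces, and either of these with absorption or internal states added.

Suppose that $H\psi=\omega\psi$ in the body and out to some radius, with $\Im\omega>0$. Let $\chi$ be a radial cutoff equal to 1 on and near the body and to 0 beyond that radius. By (b), multiplication by $\chi$ preserves the domain of $H$. By (a),
\[
0\ge\Im(\chi\psi,H\chi\psi)=\Im\omega\,\|\chi\psi\|^2+\int\chi\chi'F[\psi]\,dx .
\]
Letting $\chi$ approach a step at $x$, we obtain
\begin{equation}\label{eq:passive}
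F[\psi](x)\ge2\Im\omega\,\|\psi\|^2_{<x}\ge0,
\end{equation}
where the norm covers the body and the exterior up to $x$. This is the only information about the interior solution that enters our estimates. Values at $x_R$ will mean limits from outside.

\subsection{Exterior solution}\label{sec:ext}

Fix $\eps>\mu$. Let $\psi_{0n}$ be the black-hole solution with unit incident flux in channel $n$, so that $u_+\to0$ at the horizon. Its outgoing amplitude is $S^0_n$, and its constant flux is $T_n=1-|S_n^0|^2>0$. To sum over channels we need bounds for large $L=1+|\lambda|$. In this subsection constants are also independent of the channel.

Put $h=|u_+|^2+|u_-|^2$ and $z=2\bar u_+u_-$. Equation~(\ref{eq:radial}) gives
\begin{equation}\label{eq:hz}
h'=2\Im(\bar bz),\qquad z'=-2iKz+2ibh,\qquad h^2=|z|^2+T^2 .
\end{equation}
In particular, $|h'|\le2|b|h$.

\subsubsection{Region I ($r\le r_1$)}

Let $r_1\ge r_c$ be fixed. Since $w\,dx=dr/\sqrt\Delta$ and $r_+$ is a simple zero of $\Delta$, we have $\int_{-\infty}^x|b|\,dx\le CLw$. At the horizon $h\to T$. Integrating first the inequality for $h$ and then the equation for $u_+$ yields
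\begin{equation}\label{eq:regI}
h\le Te^{CL},\qquad|u_+|^2\le w^2Te^{CL}.
\end{equation}

\subsubsection{Region II ($r_1\le r\le c_1L$)}

Here $|K|/w\le C(r+L/r)$. We choose $r_1$ large and $c_1$ small, so that $|K|\le w|\lambda|/2$ for all large $L$. Then $Z={\rm sgn}(\lambda)\Im z$ satisfies
\[
Z'\ge w|\lambda|h\ge w|\lambda|\sqrt{Z^2+T^2}.
\]
Thus ${\rm arsinh}(Z/T)$ grows across the region by at least $|\lambda|\int dr/\sqrt\Delta\ge L\ln L-CL$. By Eq.~(\ref{eq:regI}), its initial value is at least $-CL$. Hence $h\ge TL^Le^{-CL}$ at $r=c_1L$.

\subsubsection{Region III ($r\ge c_1L$)}

Put $\beta=b/K$, whose modulus tends to $\mu/\eps<1$ at infinity. For a large enough constant $c_2$, on $r\ge c_2L$ we have $|\beta|\le\beta_0<1$ and $\int|\beta'|dx\le C$. By Eq.~(\ref{eq:hz}), the function $h-\Re(\bar z\beta)$ has derivative $-\Re(\bar z\beta')$. It also lies between $(1-\beta_0)h$ and $2h$. Since $h$ is bounded at infinity by the normalization, Gronwall's inequality gives $h\le C$ at $r=c_2L$. Between $c_1L$ and $c_2L$ we have $\int|b|dx\le CL$, so $h\le e^{CL}$ at $r=c_1L$. Comparison with Region II gives
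\begin{equation}\label{eq:Tdecay}
T\le e^{CL}L^{-L}.
\end{equation}

An \emph{incident wave} will mean any nonzero set of incoming amplitudes $c_n$ bounded by a power of $1+|\lambda_n|$. This includes a plane wave of any direction and polarization, whose amplitudes are proportional to the values of the $Y_n$ at one point of the sphere. By Eqs.~(\ref{eq:regI}) and (\ref{eq:Tdecay}), the sum $\psi_0=\sum c_n\psi_{0n}$ converges for $x\le x_c$. Its norm on the sphere is bounded, and that of its $\rho_3=+1$ component is $O(w)$. Now $N_+$ equals $1+\rho_3$, plus a term $O(w)$ that couples the two components, plus $O(w^2)$. Therefore
\begin{equation}\label{eq:D}
\mathcal D\equiv\int_{-\infty}^{x_c}\langle\psi_0,N_+\psi_0\rangle\,dx\le C\int_{-\infty}^{x_c}w^2dx<\infty .
\end{equation}
The constant $\mathcal D$ is a property of the black-hole solution alone. For a plane wave of unit flux density,
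\[
\sBH=F[\psi_0]=\sum_n|c_n|^2T_n
\]
is the absorption cross section. We keep the same notation for other incident waves.

\section{$S$-matrix and resonances}

We first compare individual $S$-matrix elements. Fix channels $n,n'$ and a compact interval $\mathcal E\subset(\mu,\infty)$. Let $v_{n'}$ be the exterior solution that is purely outgoing at infinity, with unit flux. The angular functions continue analytically to a neighborhood of $\mathcal E$ \cite{Kato}, and so do $\psi_{0n}$, $v_{n'}$ and $S_n^0$. At infinity the radial functions are combinations of $e^{\pm i(kr+k_1\ln r)}$, where $k=\sqrt{\omega^2-\mu^2}$ and the Coulomb parameter $k_1$ are real on $\mathcal E$. For $\omega=\eps+i\eta$ with $0<\eta\le\eta_0$ and $\eta_0$ small, the norms of $\psi_{0n}(\omega)$ and $v_{n'}(\bar\omega)$ on the sphere are thus at most $Ce^{C_0\eta(x-x_c)}$ for $x\ge x_c$.

From now on let $\chi$ vanish on and near the body and equal 1 for $x\ge x_c$. The scattering solution for the body is
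\[
\psi=\chi\psi_{0n}-(H-\omega)^{-1}[H_0,\chi]\psi_{0n}.
\]
The difference $\delta=\psi-\psi_{0n}$ is square integrable at infinity. Its outgoing amplitudes define the $S$-matrix,
\begin{equation}\label{eq:Sdef}
(S-S^0)_{n'n}(\omega)=-F\bigl(v_{n'}(\bar\omega),\delta\bigr),
\end{equation}
where $S^0={\rm diag}(S_n^0)$. The right-hand side is analytic in $\omega$, and independent of $x$ by Eq.~(\ref{eq:flux}). The physical $S$-matrix is its boundary value for $\eta\to0$.

Put
\[
X=-F[\delta](x_c)=2\eta\int_{x_c}^\infty\langle\delta,N\delta\rangle dx .
\]
Let $u$ be $\psi_{0n}(\omega)$ or $v_{n'}(\bar\omega)$. We integrate the derivative of $e^{-(C_0+1)\eta(x-x_c)}F(u,\delta)$ from $x_c$ to infinity. Equation~(\ref{eq:flux}) and the Schwarz inequality give
\begin{equation}\label{eq:cross}
|F(u,\delta)(x_c)|\le C\eta\int_{x_c}^\infty e^{-\eta(x-x_c)}\langle\delta,\delta\rangle^{1/2}dx\le C\sqrt X .
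\end{equation}

Next define
\begin{equation}\label{eq:g}
g(x)=\exp\left(-2\eta\int_x^{x_c}\nu\,dx\right),\qquad g(x_R)=e^{-\eta\tau}.
\end{equation}
For any solution $u$ of energy $\omega$, Eqs.~(\ref{eq:flux}) and (\ref{eq:Npm}) imply
\[
(g^{\pm1}F[u])'=2\eta g^{\pm1}\langle u,N_\mp u\rangle\ge0 .
\]
At $x_R$ we have $F[\delta]+F[\psi+\psi_{0n}]=2F[\psi]+2F[\psi_{0n}]\ge0$. Here $F[\psi]\ge0$ by Eq.~(\ref{eq:passive}), while $F[\psi_{0n}]$ increases from zero at the horizon. Using the upper sign for $\delta$ and the lower sign for $\psi+\psi_{0n}=\delta+2\psi_{0n}$, we find
\[
X\le e^{-2\eta\tau}F[\delta+2\psi_{0n}](x_c)\le e^{-2\eta\tau}\left(-X+C\sqrt X+C\right)\le Ce^{-2\eta\tau}.
\]
With Eqs.~(\ref{eq:Sdef}) and (\ref{eq:cross}) this proves the first estimate below. A bounded analytic function has boundary values almost everywhere. The second estimate then follows by moving the contour to the other three sides of a rectangle of height $\eta_0$.

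\begin{theorem}\label{th:S}
For given $n,n'$ and $\mathcal E$ there are $C$ and $\eta_0>0$ such that every body satisfies
\begin{equation}\label{eq:Sbound}
|(S-S^0)_{n'n}(\eps+i\eta)|\le Ce^{-\eta\tau},\qquad
\left|\int_{\eps_1}^{\eps_2}(S-S^0)_{n'n}\,d\eps\right|\le\frac C\tau,
\end{equation}
for all $\eps,\eps_1,\eps_2\in\mathcal E$ and $0<\eta\le\eta_0$.
\end{theorem}

Thus the mean of each element over an interval much longer than $1/\tau$ approaches the black-hole mean. In particular, mixing of channels by the interior averages out.

\subsection{Resonance widths}

In this subsection and the next, the body is a regular static spherical one without absorption. In a channel $\kappa$ the regular interior solution is entire in $\omega$. Hence $S=S_\kappa$ is meromorphic near $\mathcal E$, with $S(\omega)\overline{S(\bar\omega)}=1$. Each resonance pole $\eps_j-i\Gamma_j/2$ corresponds to a zero at $\eps_j+i\Gamma_j/2$, and we count them with multiplicity.

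Assume that $T=T_\kappa<1$ on $\mathcal E$. We work in a fixed rectangle of small height above a slightly longer interval, chosen so that $|S^0|$ stays away from 0 and 1 on the rectangle and its mirror image.

If a function is analytic and bounded by $C$ in the rectangle, with modulus 1 on the base, then its modulus is at most $e^{C\eta}$ away from the vertical sides. This follows by comparing the logarithm of its modulus with the harmonic measure of the other three sides. By Theorem~\ref{th:S} it applies to $S$. After shrinking the rectangle by an amount independent of the body, the denominator of
\[
B(\omega)=e^{-i\omega\tau}\,\frac{S(\omega)-S^0(\omega)}{1-\overline{S^0(\bar\omega)}\,S(\omega)}
\]
is therefore bounded away from zero. Theorem~\ref{th:S} now bounds $B$, and $|B|=1$ on the base. So $|B|\le e^{C\eta}$ as well. At a zero of $S$ this reads $|S^0|e^{\eta\tau}\le e^{C\eta}$. Since $\ln|S^0|=\frac12\ln(1-T)+O(\eta)$, we obtain
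\begin{equation}\label{eq:width}
(\tau-C)\,\Gamma_j\le-\ln[1-T(\eps_j)] .
\end{equation}

\subsection{Resonance density}

Let $U=\ln|S/S^0|$, and let $\tau$ be large. We first show that
\begin{equation}\label{eq:L1}
\int_0^{\eta_0}\!\!\int_{\mathcal E}|U|\,d\eps\,d\eta\le C/\tau .
\end{equation}
For $\eta\ge C/\tau$, Theorem~\ref{th:S} gives $|U|\le Ce^{-\eta\tau}$. It remains to bound $\int_{\mathcal E}|U|d\eps$ uniformly for smaller $\eta$. Let $[\eps_1,\eps_1+\ell]$ be the base of the rectangle. The function $C-\ln|S|$ is nonnegative and superharmonic, so two integrations by parts show that
\[
\mathcal M(\eta)=\int_{\eps_1}^{\eps_1+\ell}(C-\ln|S|)\sin\frac{\pi(\eps-\eps_1)}{\ell}\,d\eps
\]
obeys $d^2\mathcal M/d\eta^2\le(\pi/\ell)^2\mathcal M$ as a distribution. At $\eta=\eta_0/2$, both $\mathcal M$ and its derivative are bounded by Theorem~\ref{th:S}. Comparison with the corresponding differential equation gives $\mathcal M\le C$ for all smaller $\eta$. The sine is bounded below on $\mathcal E$, and Eq.~(\ref{eq:L1}) follows.

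Let $f$ be a $C^2$ function supported in $\mathcal E$. Apply Green's formula to $U$ and $\eta f(\eps)$, the latter cut off smoothly in $\eta_0/2<\eta<\eta_0$. The Laplacian of $U$ is $2\pi$ times the sum of delta functions at the zeros of $S$. By Eq.~(\ref{eq:width}), these lie below the cutoff. On the base $U=-\frac12\ln(1-T)$, and Eq.~(\ref{eq:L1}) bounds the remaining area integral. The result is
\begin{equation}\label{eq:MS}
2\pi\sum_j\Gamma_jf(\eps_j)=-\int f\ln(1-T)\,d\eps+O(1/\tau).
\end{equation}
Finally, take $f=f_1/|\ln(1-T)|$, with $0\le f_1\le1$ approximating the indicator function of $\mathcal E$. Equation~(\ref{eq:width}) bounds each term $\Gamma_jf(\eps_j)$ by $1/(\tau-C)$, which gives a lower bound on the number of terms. We have proved the following.

\begin{theorem}\label{th:res}
Let $T_\kappa<1$ on $\mathcal E$. There is $\eta_0>0$ such that, uniformly over regular static spherical bodies without absorption as $\tau\to\infty$, the resonances in channel $\kappa$ with $\eps_j\in\mathcal E$ and $\Gamma_j<2\eta_0$ obey Eqs.~(\ref{eq:width}) and (\ref{eq:MS}). Their number is at least $[1-o(1)]\,\tau|\mathcal E|/2\pi$.
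\end{theorem}

In terms of the local mean width $\bar\Gamma$ and spacing $D$, Eq.~(\ref{eq:MS}) says that $T=1-e^{-2\pi\bar\Gamma/D}$. The capture probability $2\pi\bar\Gamma/D$ used in Ref.~\cite{GBFG} is the first term of this expression.

\subsection{Cross sections}\label{sec:cs}

We return to an arbitrary body and now treat all channels together. We use the standard optical average \cite{Thomas}, also used in Ref.~\cite{Mehta}. The region $r<r_c$ is taken at a variable energy $\omega$, while the wave functions in $r>r_c$ are held at the central energy $\eps$. This prevents the energy dependence of the long-range phases from being counted as capture. The resulting matrix $S(\omega;\eps)$ is averaged with a Lorentzian weight:
\begin{equation}\label{eq:average}
\bar S=\frac I\pi\int\frac{S(\omega;\eps)\,d\omega}{(\omega-\eps)^2+I^2}=S(\eps+iI;\eps).
\end{equation}
The last equality is Poisson's formula. To justify it we check that $S(\omega;\eps)$ exists and is an analytic contraction for $\Im\omega>0$.

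Let $\Pi$ project on the body and the region $x<x_c$. We seek $\psi=\chi\psi_0+u$, with $u$ outgoing in every channel. For $\gamma>0$, property (a) allows us to solve
\[
\left[H-\omega\Pi-(\eps+i\gamma N^{-1})(1-\Pi)\right]u_\gamma
=\left[iN^{-1}\rho_3\chi'+(\omega-\eps)\Pi\chi\right]\psi_0 .
\]
The source is square integrable and supported in $x\le x_c$. Taking the imaginary part of the scalar product with $u_\gamma$ bounds $\Im\omega\,\|\Pi u_\gamma\|$ by the norm of the source. By Montel's theorem, $\Pi u_\gamma$ has a weak limit analytic in $\omega$ along a sequence $\gamma\to0$. Since $H$ is closed, the limit solves the equation for $x<x_c$.

For $x>x_c$, each channel of $u_\gamma$ is a decaying solution of Eq.~(\ref{eq:radial}) with $K$ replaced by $K+i\gamma$. Such a solution becomes outgoing as $\gamma\to0$. The channel coefficients converge at $x_c$, because inside they obey ordinary differential equations with sources bounded in $L^2$. So the limit is outgoing. The solution is unique: a difference of two solutions has $F(x_c)\le0$ and vanishes by Eq.~(\ref{eq:passive}). The same equation gives $\|c\|^2-\|S(\omega;\eps)c\|^2=F[\psi](x_c)\ge0$ for normalizable $c$. This establishes Eq.~(\ref{eq:average}).

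Now let $\psi$ be the solution with $\omega=\eps+iI$, for any incident wave. Define
\begin{align}
\sigma_a&=\sum_n\left(|c_n|^2-|(\bar Sc)_n|^2\right)=F[\psi](x_c),\label{eq:sa}\\
\sigma_d&=\sum_n|(\bar Sc-S^0c)_n|^2=-F[\psi-\psi_0](x_c).\notag
\end{align}
The first is the capture cross section. For a plane wave on a spherical body it reduces to $(\pi/k^2)\sum_\kappa|\kappa|(1-|\bar S_\kappa|^2)$. The second is the squared difference between the averaged and black-hole scattering amplitudes, integrated over all angles. They satisfy
\[
2\Re F(\psi_0,\psi)(x_c)=\sigma_a+\sBH+\sigma_d .
\]

We compare $\psi$ and $\psi_0$ by means of a combination of fluxes that is almost monotonic in $x$. Take $g$ from Eq.~(\ref{eq:g}) with $\eta=I$. For $0\le\alpha<1$ and real $\xi$, put $p=e^{-(1+\alpha)I\tau}$ and
\begin{equation}\label{eq:E}
E(x)=g^\alpha F[\psi]-2\xi g^{-1/2}(g^{1+\alpha}-p)\Re F(\psi_0,\psi)+\xi^2(g^{1+\alpha}-p)F[\psi_0].
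\end{equation}
Write $N_\pm(u,v)=\Re\langle u,N_\pm v\rangle$ and $N_\pm[u]=N_\pm(u,u)$. We have $g'=2I\nu g$ and $2\nu\Re F=N_--N_+$. By Eq.~(\ref{eq:flux}),
\[
F[\psi]'=I(N_-+N_+)[\psi],\qquad
\Re F(\psi_0,\psi)'=\tfrac12I(N_-+N_+)(\psi_0,\psi),\qquad F[\psi_0]'=0 .
\]
Set $\phi=\xi g^{1/2}\psi_0$ and $\vartheta=p/g^{1+\alpha}$, so that $0<\vartheta\le1$. The derivatives of the three terms of $E$, divided by $Ig^\alpha$, are
\begin{gather*}
(1+\alpha)N_-[\psi]+(1-\alpha)N_+[\psi],\\
-2(1+\alpha)N_-(\phi,\psi)+2(\alpha+\vartheta)N_+(\phi,\psi),\\
(1+\alpha)N_-[\phi]-(1+\alpha)N_+[\phi].
\end{gather*}
Adding them and completing the squares gives
\[
\frac{E'}{Ig^\alpha}=(1+\alpha)N_-[\psi-\phi]
+(1-\alpha)N_+\!\left[\psi+\frac{\alpha+\vartheta}{1-\alpha}\phi\right]
-\left[1+\alpha+\frac{(\alpha+\vartheta)^2}{1-\alpha}\right]N_+[\phi].
\]
The first two terms are nonnegative by Eq.~(\ref{eq:Npm}). Using $\vartheta\le1$ and $g\le1$ in the third, we get
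\[
E'\ge-2I\xi^2\,\frac{1+\alpha}{1-\alpha}\,N_+[\psi_0].
\]

At the surface the last two terms of Eq.~(\ref{eq:E}) vanish, so $E(x_R)\ge0$ by Eq.~(\ref{eq:passive}). Integrating up to $x_c$ and using Eq.~(\ref{eq:D}), we find
\[
\sigma_a-\xi(1-p)(\sigma_a+\sBH+\sigma_d)
+\xi^2\left[(1-p)\sBH+2I\mathcal D\,\frac{1+\alpha}{1-\alpha}\right]\ge0 .
\]
This holds for every real $\xi$, so the discriminant is not positive. That is our main result.

\begin{theorem}\label{th:main}
For every body with $r_+<R<r_c$, every incident wave of energy $\eps>\mu$, every $I>0$ and every $0\le\alpha<1$,
\begin{equation}\label{eq:main}
(\sigma_a+\sBH+\sigma_d)^2\le4\sigma_a(\sBH+\zeta),\qquad
\zeta=\frac{p\,\sBH}{1-p}+\frac{1+\alpha}{1-\alpha}\,\frac{2I\mathcal D}{(1-p)^2}.
\end{equation}
Here $p=e^{-(1+\alpha)I\tau}$, and the finite constant $\mathcal D$ of Eq.~(\ref{eq:D}) is independent of $I$, of $R$ and of the interior.
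\end{theorem}

The left-hand side of Eq.~(\ref{eq:main}) is at least $4\sigma_a(\sBH+\sigma_d)$. Alternatively, omitting $\sigma_d$ gives $(\sigma_a-\sBH)^2\le4\sigma_a\zeta$. Hence
\begin{equation}\label{eq:error}
\sigma_d\le\zeta,\qquad|\sigma_a-\sBH|\le2\sqrt{\sBH\zeta}+4\zeta .
\end{equation}
With $\alpha=0$ and $I\tau\ge1$ we have $\zeta\le C(e^{-I\tau}+I)$. This proves Eq.~(\ref{eq:limit}), for any choice of $r_c$. It also shows that the difference between the averaged and black-hole scattering amplitudes tends to zero in mean square over angles.

If $I\to0$ and $I\tau\to s\in(0,\infty)$, the term with $\mathcal D$ drops out at fixed $\alpha$, and
\[
\limsup\left(\frac{\sigma_a-\sBH}{\sigma_a+\sBH}\right)^2\le e^{-(1+\alpha)s}.
\]
Letting $\alpha\to1$ proves Eq.~(\ref{eq:sharp}).

\section{Results for specific interiors}

\subsection{Reflecting surface}

This example shows that Eq.~(\ref{eq:sharp}) is optimal. Take $a=Q=\mu=0$, and impose the self-adjoint condition $u_+=e^{i\theta_\kappa+2i\eps x_R}u_-$ at $x_R$ in each channel. For $x<x_c$ the ratio $y=u_+/u_-$ obeys $|y|\le1$ and
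\[
y'=2i(\eps+iI)y-i\bar b-iby^2 .
\]
Therefore
\[
y(x)=e^{i\theta_\kappa+2i\eps x-2I(x-x_R)}+O\left(\int_{-\infty}^x|b|\,dx\right).
\]
As $I\to0$ with $I\tau\to s\in(0,\infty)$, the solution tends to the one of real energy $\eps$ whose outgoing and ingoing amplitudes at the horizon have the ratio $e^{i\theta_\kappa-s}$.

Normalize the ingoing amplitude at the horizon to 1. The inward flux is then $1-e^{-2s}$. The incident amplitude at infinity has the form $A_1+A_2e^{i\theta_\kappa-s}$, where flux conservation gives $|A_1|^2=1/T_\kappa$ and $|A_2|^2=(1-T_\kappa)/T_\kappa$. Choosing the $\theta_\kappa$ so that the two terms always have equal phases, or always opposite phases, we obtain
\begin{equation}\label{eq:mirror}
\sigma_a\to\frac\pi{\eps^2}\sum_\kappa|\kappa|\,T_\kappa\,
\frac{1-e^{-2s}}{\left(1\pm e^{-s}\sqrt{1-T_\kappa}\right)^2}.
\end{equation}
The limit may be taken under the sum. Indeed, Theorem~\ref{th:main} bounds each capture probability by $4(T_\kappa+\zeta_\kappa)$, with $\zeta_\kappa$ the value of $\zeta$ for that channel, and these bounds are summable by Sec.~\ref{sec:ext}.

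The two limits in Eq.~(\ref{eq:mirror}) differ at every energy, so Eq.~(\ref{eq:limit}) cannot hold for all bodies at finite $s$. As $\eps\to0$, the cross section $\sBH$ tends to $2\pi M^2$ \cite{Unruh}, and hence $\sup_\kappa T_\kappa\to0$. The ratio of Eq.~(\ref{eq:mirror}) to $\sBH$ then tends to $\tanh(s/2)$ for the upper sign and to $\coth(s/2)$ for the lower sign.

\subsection{Florides and Soffel interiors}

The Florides and Soffel metrics used in Ref.~\cite{GBFG} are regular, static and spherical, so all three theorems apply to them. For $\mu=0$, $\kappa=-1$, $\eps M\ll1$ and $R\to2M$, that work found $\Gamma_j=\eps^2M^2/2\Lambda$ and $D=\pi/\Lambda$, where $\Lambda$ is the light travel time from the center to the surface. Thus $2\pi\Gamma_j/D=\eps^2M^2$. This agrees with Eq.~(\ref{eq:MS}) and Unruh's value $T_{-1}\simeq\eps^2M^2$ \cite{Unruh}. Theorem~\ref{th:main} extends the equality of the cross sections for these metrics to massive particles and to all energies, including those at which the resonances overlap. For them $\Lambda\gg\tau$, and we claim the condition $I\tau\to\infty$ only as a sufficient one.

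\section{Conclusions}

Energy-averaged capture of spin-1/2 particles by a near-black-hole body reproduces the full black-hole absorption cross section at every energy above threshold. Rotation, charge, inelastic processes and mixing of partial waves inside the body do not affect the limit. The resolution required for all interiors at once is set by the round-trip time $\tau$, and Eq.~(\ref{eq:sharp}) gives the optimal bounds when $I\tau$ stays finite.

The proof relies on the positivity (\ref{eq:Npm}) in the ergoregion. The limit cannot hold for a superradiant bosonic mode and a lossless mirror that preserves the channel, because $|S^0|>1$ while an average of unimodular numbers has modulus at most 1. We have not treated extremal exteriors, exteriors that are only approximately Kerr--Newman, or back-reaction. The statements about individual resonances are restricted to lossless spherical bodies.

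\begin{thebibliography}{99}
\bibitem{FPW} H. Feshbach, C. E. Porter, and V. F. Weisskopf, Phys. Rev. \textbf{96}, 448 (1954).
\bibitem{Thomas} R. G. Thomas, Phys. Rev. \textbf{97}, 224 (1955); G. E. Brown, Rev. Mod. Phys. \textbf{31}, 893 (1959).
\bibitem{GBFG} G. H. Gossel, J. C. Berengut, V. V. Flambaum, and G. F. Gribakin, Phys. Rev. D \textbf{88}, 027501 (2013), arXiv:1305.4209.
\bibitem{FGG} V. V. Flambaum, G. H. Gossel, and G. F. Gribakin, Phys. Rev. D \textbf{85}, 084027 (2012), arXiv:1012.2134.
\bibitem{GFB} G. H. Gossel, V. V. Flambaum, and J. C. Berengut, arXiv:1308.6426.
\bibitem{Stadnik} Y. V. Stadnik, G. H. Gossel, V. V. Flambaum, and J. C. Berengut, Eur. Phys. J. C \textbf{73}, 2605 (2013), arXiv:1210.7049.
\bibitem{Mehta} M. Mehta, arXiv:2612.25150.
\bibitem{DS} T. Damour and S. N. Solodukhin, Phys. Rev. D \textbf{76}, 024016 (2007).
\bibitem{echo} V. Cardoso, E. Franzin, and P. Pani, Phys. Rev. Lett. \textbf{116}, 171101 (2016); Z. Mark, A. Zimmerman, S. M. Du, and Y. Chen, Phys. Rev. D \textbf{96}, 084002 (2017).
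\bibitem{Macedo} C. F. B. Macedo, T. Stratton, S. Dolan, and L. C. B. Crispino, Phys. Rev. D \textbf{98}, 104034 (2018), arXiv:1807.04762.
\bibitem{Weyl} B. Simon, Ann. Math. \textbf{150}, 1029 (1999); S. Clark and F. Gesztesy, Trans. Amer. Math. Soc. \textbf{354}, 3475 (2002).
\bibitem{MS} P. A. Moldauer, Phys. Rev. \textbf{157}, 907 (1967); M. Simonius, Phys. Lett. B \textbf{52}, 279 (1974).
\bibitem{CP} S. Chandrasekhar, Proc. R. Soc. Lond. A \textbf{349}, 571 (1976); D. N. Page, Phys. Rev. D \textbf{14}, 1509 (1976).
\bibitem{SZ} J. Sj\"ostrand and M. Zworski, J. Amer. Math. Soc. \textbf{4}, 729 (1991).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~VII.
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 3251 (1976).
\end{thebibliography}

\end{document}
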